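\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sG}{{\mathcal G}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[The Frobenius correspondence]{Divisibility of the Frobenius
correspondence of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Ax and Katz is expected to come from algebraic cycles. We
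show that, in large characteristic, the graph of Frobenius of the universal
complete intersection over $\F_q$ is exactly $q^\kappa$ times a generator
of the Chow group, taken modulo torsion and products of linear sections.
Here $\kappa$ is the Ax-Katz exponent. Intersecting with the diagonal gives
the congruence, also for singular varieties. In any characteristic we
obtain, up to a constant, the exponent before it is rounded up.\\
\ \\
{\bf Divisibilit\'e de la correspondance de Frobenius des intersections
compl\`etes.}\\ \ \\
{\bf R\'esum\'e}: En grande caract\'eristique, nous montrons que la
divisibilit\'e d'Ax et Katz a d\'ej\`a lieu pour le graphe de Frobenius,
dans le groupe de Chow.
\end{abstract}
\maketitle

{\bf Version fran\c{c}aise abr\'eg\'ee}. Soit $\kappa\ge 1$ l'exposant
d'Ax-Katz pour des \'equations de degr\'es $d_1\ge\ldots\ge d_r$ dans
$\P^n$ sur $\F_q$. Si la caract\'eristique d\'epasse $(n+1)d_1$, le graphe
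de Frobenius de la famille universelle est, modulo la torsion et les
produits de sections lin\'eaires, le produit par $q^\kappa$ d'un cycle \`a
coefficients entiers, et cet exposant est optimal. Le cycle provient des
courbes polynomiales trac\'ees sur le c\^one, sur lesquelles on fait agir
les translations infinit\'esimales du param\`etre.

\section{Introduction}

Let $X\subset\P^n$ be defined by homogeneous equations $f_1,\ldots,f_r$ of
degrees $d_1\ge\ldots\ge d_r\ge1$. We put $m=n-r$ and
\begin{equation}
\nu=n+1-\sum_i d_i,\qquad \rho=\frac{\nu}{d_1},\qquad
\kappa=\lceil\rho\rceil=\Big[\frac{n-d_2-\ldots-d_r}{d_1}\Big].
\end{equation}
Throughout we assume $d_1\ge2$ and $\nu\ge1$, so that
$1\le\kappa\le\nu\le m$. Over the field with $q=p^e$ elements, Ax and Katz
(\cite{Ax}, \cite{Ka}) proved
\begin{equation}\label{AK}
|X(\F_q)|\equiv|\P^n(\F_q)|\pmod{q^\kappa}.
\end{equation}
The same number $\kappa$ bounds from below the Hodge type of
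$H^*_c(\P^n\setminus X)$ in characteristic $0$ (\cite{DeSGA}, \cite{DD},
\cite{E}, \cite{ENS}), and the slopes of Frobenius on each of its
$\ell$-adic cohomology groups (\cite{EK}). Esnault and Wan \cite{EW} found
a better bound for the Hodge type of the exotic cohomology of singular
complete intersections. See \cite{WZ} for the later refinements.

One expects a single statement on cycles behind these results. For smooth
complete intersections it is the conjecture that $CH_i(X)\otimes\Q=\Q$ for
$i<\kappa$ over any field (see \cite{BE}, Section 5). For $\kappa=1$ this
is a theorem of Roitman \cite{Ro}, and Bloch, Esnault and Levine
\cite{BEL} gave a version of it for singular hypersurfaces. For larger
$\kappa$ the known results (\cite{ELV}, \cite{O}, \cite{Fa}) rest on
linear subspaces. To reach the exponent $\kappa$ for hypersurfaces of a
fixed degree $d$, they need $n$ of the order of $\kappa^{d-1}$, while
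\eqref{AK} only needs $n\ge\kappa d$. The problem of finding a motivic
proof in the whole range is raised in \cite{BER}, Section 1.4.

In this note we show that in large characteristic $q^\kappa$ divides the
Frobenius correspondence itself, as an algebraic cycle. Let $B$ be the
affine space over $\F_q$ of all $f=(f_1,\ldots,f_r)$. Write $f^{(q)}$ and
$x^{(q)}$ for the result of raising coefficients or coordinates to the
$q$-th power, and put
\begin{gather}
T=\{(f,x,x')\in B\times\P^n\times\P^n:\ f(x)=0,\ f^{(q)}(x')=0\},\\
\Gamma=\{(f,x,x^{(q)}):\ f(x)=0\}\subset T.\notag
\end{gather}
The fibre of $T$ at $f\in B(\F_q)$ is $X\times X$, and that of $\Gamma$ is
the graph of Frobenius. The subvariety $\Gamma$ has codimension $m$. Let
$h,h'$ be the two hyperplane classes. We denote by $\Lambda$ the image of
the {\it integral} Chow group $CH^m(T)$ in
\begin{equation}
\big(CH^m(T)\otimes\Q\big)\Big/\sum_{i=0}^m\Q\cdot h^ih'^{\,m-i}.
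\end{equation}

\begin{thm}\label{main}
The group $\Lambda$ is infinite cyclic. It has a generator $Z$ such that
$\Gamma=p^aZ$ for an integer $a\ge0$.
\begin{enumerate}
\item If $p>(n+1)d_1$, then $a=\kappa e$, that is $\Gamma=q^\kappa Z$.
\item For every $p$ one has $\rho e-C\le a\le\kappa e+C$, where $C$
depends only on $n$.
\end{enumerate}
\end{thm}

Restricting to a fibre by the Gysin map, one obtains

\begin{cor}\label{cor}
Let $X\subset\P^n$ be a complete intersection over $\F_q$, smooth or not,
and assume $p>(n+1)d_1$. There are a cycle $Z_X$ with integer coefficients
on $X\times X$ and rational numbers $c_i$ such that the graph of Frobenius
fulfills
\begin{equation}
\Gamma_X=q^\kappa Z_X+\sum_{i=0}^m c_i\,h^i\times h^{m-i}
\quad\text{in }CH_m(X\times X)\otimes\Q.
\end{equation}
\end{cor}

So for $X$ smooth, Frobenius acts on $H^m(X)/H^m(\P^n)$ as $q^\kappa$
times one and the same integral correspondence, in every Weil cohomology.
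Moreover, intersecting the identity $\Gamma=q^\kappa Z$ with the diagonal
gives \eqref{AK} for every $f$, whatever the singularities and the
dimension of $X$ (Lemma \ref{count}). The proof of the theorem uses neither
\eqref{AK}, nor $p$-adic analysis, nor a Weil cohomology.

Let us say what is not proved. We do not show that the cohomology is
supported in codimension $\kappa$, nor the conjecture on
$CH_i(X)\otimes\Q$. For $p\le(n+1)d_1$ our lower bound grows at the rate
$\rho$, which is $\kappa$ only if $d_1$ divides $\nu$.

The cycle $Z$ comes from the polynomial curves of degree about $q/d_1$ on
the cone over $X$. These are the spaces of Givental \cite{Gi}, and we
evaluate the $K$-theoretic form of his hypergeometric factor at a $q$-th
root of unity. (For such specializations in connection with $p$-curvature,
see \cite{KS}, \cite{BL}.) The main point is that the result is integral,
which we prove with the action of $\alpha_q$ by translations of the
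parameter. Here we borrow from Khovanov \cite{Kh} the idea that a graded
module with an operator $D$, $D^p=0$, has an Euler characteristic in the
cyclotomic integers.

\section{The proof of the Theorem}

We reduce the theorem to a statement on coherent sheaves over an arbitrary
base. Let $Y$ be a noetherian $\F_p$-scheme, and let the $f_i$ have
coefficients in $\sO(Y)$. Let $X,X'\subset\P^n_Y$ be defined by $f$ and
$f^{(q)}$, and let $F:X\to X'$ be the map $x\mapsto x^{(q)}$. We write
$G(X)$ for the Grothendieck group of coherent sheaves on $X$, or
equivalently of those on $\P^n_Y$ with support in $X$. Tensoring with the
Koszul complex of $f$ defines $f^!:G(\P^n_Y)\to G(X)$. Put
\begin{equation}
\bar G(X)=G(X)_\Q/f^!G(\P^n_Y)_\Q,\qquad
L(X)=\im\big(G(X)\to\bar G(X)\big).
\end{equation}

Let $v$ be the multiplication by $\sO(-1)$. It fulfills $(1-v)^{n+1}=0$,
so a polynomial in $v$ which does not vanish at $1$ is rationally
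invertible. On an $\sO_X$-module the Koszul differentials vanish. Thus
$\prod_i(1-v^{d_i})$ kills $\bar G(X)$, and
\begin{equation}\label{nilp}
(1-v)^r=0\quad\text{on }\bar G(X).
\end{equation}
As $F^*f_i^{(q)}=f_i^q$, the projection formula gives
\[
F_*\Big(\prod_i(1+v^{d_i}+\ldots+v^{(q-1)d_i})\,f^!\xi\Big)
=f^{(q)!}F_*\xi .
\]
So $F_*$ induces a map $\bar G(X)\to\bar G(X')$.

\begin{prop}\label{sheaves}
One has $F_*L(X)\subset p^bL(X')$ with
$b=\big\lceil\rho e-\frac{2(n+1)}{p-1}\big\rceil$. If $p>(n+1)d_1$, this
holds with $b=\kappa e$.
\end{prop}

We prove it in Section \ref{proofprop}. Let $\sX\subset B\times\P^n$ be
the universal family. It is a vector bundle over $\P^n$. So it is smooth,
of dimension $\dim B+m$, and its Chow ring is generated by $h$. We take
$Y=\sX$. Then $X=\sX\times_B\sX$ and $X'=T$. The map $F$ is a finite
universal homeomorphism, and it sends the diagonal $\Delta$ isomorphically
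onto $\Gamma$.

The complement $X\setminus\Delta$ is a vector bundle of rank $\dim B-2r$
over the complement of the diagonal in $\P^n\times\P^n$. Since $m\ge1$, it
follows that $X$ and $T$ are irreducible of codimension $r$ in
$P=\P^n\times\sX$, and that $CH^m(X)$ is generated by $\Delta$ and the
$h^ih'^{\,m-i}$. The map $F_*$ sends each of the latter to a rational
multiple of the class with the same name on $T$. Any cycle on $T$ is in
the image of $F_*$ after multiplication by a power of $p$. Hence
\begin{equation}\label{rankone}
\Z\cdot\Gamma\subset\Lambda\subset\Z[1/p]\cdot\Gamma .
\end{equation}

Put $\delta=d_1\cdots d_r$, and write $X_f$ for the fibre of $\sX$ at $f$.

\begin{lem}\label{count}
If $\Gamma\in p^a\Lambda$, then for every $f\in B(\F_q)$ one has
\[
\delta\,\big(|X_f(\F_q)|-|\P^m(\F_q)|\big)\equiv0\pmod{p^a}.
\]
\end{lem}

\begin{proof}
Write $\Gamma=p^aZ+\sum c_ih^ih'^{\,m-i}$ in $CH^m(T)_\Q$ with $Z$
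integral. The generic fibre of $T\to B$ is a product of two complete
intersections of dimension $m$ and degree $\delta$. Intersecting there
with $h^{m-i}h'^{\,i}$ gives
\begin{equation}\label{ci}
c_i\delta^2\in q^i\delta+p^a\Z.
\end{equation}
Embed $T$ in $\sX\times\sX$ by
$(f,x,x')\mapsto((f,x),(f^{(q)},x'))$. Then $T$ is the inverse image of
the graph of the Frobenius of $B$, and $\Gamma$ is the graph of the
Frobenius of $\sX$. The intersection of $T$ with the diagonal is the
disjoint union of the proper schemes $X_f$, $f\in B(\F_q)$. As $\sX$ is
smooth, the refined intersection with the diagonal, followed by the degree
on $X_f$, defines $I_f:CH^m(T)\to\Z$.

By transversality, $I_f(\Gamma)=|X_f(\F_q)|$. Gysin maps commute
(\cite{Fu}, Theorem 6.4) and $f\mapsto f^{(q)}-f$ is \'etale. So the part
on $X_f$ of the intersection of $[T]$ with the diagonal is the Gysin
restriction of $[\sX]$ to $f\in B$. This class has dimension $m$ and degree
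$\delta$. Thus $I_f(h^ih'^{\,m-i})=\delta$, and
\[
|X_f(\F_q)|=p^aI_f(Z)+\sum_ic_i\delta .
\]
Multiply by $\delta$ and use \eqref{ci}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first bound the divisibility of $\Gamma$ from above, by an example of
the kind used in \cite{Ax}, \cite{Ka}. For $i\ge2$ let $f_i$ be the norm
form of $\F_{q^{d_i}}/\F_q$, in disjoint sets of variables. There remain
$n'=\kappa d_1+k$ variables, with $1\le k\le d_1$. Let $f_1$ be a sum of
$\kappa$ norm forms in disjoint sets of $d_1$ of them, and of a form $g$
in the last $k$. We take $g=0$ if $k=1$, and $g$ without nontrivial zero
if $k\ge2$. The sum of a nontrivial additive character over the values of
a norm form of degree $d_1$ is $-(q+\ldots+q^{d_1-1})$. So $f$ has
\[
q^{n'-1}+(-q-\ldots-q^{d_1-1})^\kappa\,\big(|\{g=0\}|-q^{k-1}\big)
\]
zeros in $\F_q^{n+1}$, and the last factor is prime to $p$. Since
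$m\ge n'-2\ge\kappa$, we obtain
$\ord_p(|X_f(\F_q)|-|\P^m(\F_q)|)=\kappa e$. By Lemma \ref{count} and
\eqref{rankone}, $\Gamma\ne0$ and $\Lambda=p^{-a}\Z\cdot\Gamma$ with
\begin{equation}\label{upper}
0\le a\le\kappa e+\ord_p\delta .
\end{equation}
Here $\ord_p\delta\le n$, and $\ord_p\delta=0$ if $p>d_1$.

For the lower bound, Proposition \ref{sheaves} applied to $\sO_\Delta$
gives
\begin{equation}\label{Kid}
[\sO_\Gamma]=p^b\gamma+f^{(q)!}\xi\quad\text{in }G(T)_\Q,\qquad
\gamma\in G(T),\ \xi\in G(P)_\Q.
\end{equation}
We apply the Riemann-Roch map $\Td:G(T)\to CH(T)_\Q$ (\cite{Fu}, 18.2) and
take the component of codimension $m$ in $T$, that is of codimension $n$
in $P$. The left hand side gives $\Gamma$. As $T$ is a local complete
intersection in $P$, the last term gives a polynomial in $h,h'$. The class
$\Td(\gamma)$ is the product of the Todd class of $P$ with the localized
Chern character of a resolution of $\gamma$. The latter is by definition
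the direct image of the Chern character of a virtual bundle, capped with an
integral cycle (\cite{Fu}, 18.1). So there is a positive integer $C_n$,
depending only on $n$ and with prime factors $\le n+1$, such that our
component of $C_n\Td(\gamma)$ is integral. Hence
$C_n\Gamma\in p^b\Lambda$, and $a\ge b-\ord_pC_n$. Together with
\eqref{upper}, this gives (1) and (2).
\end{proof}

\section{A cyclotomic trace}

We return to an arbitrary base $Y$. Fix an integer $u$ with $1\le u<q$ and
a primitive $q$-th root of unity $\zeta\in\mathbb C$. Put
\[
\omega=q/p,\qquad\varepsilon=1-\zeta^{-\omega}.
\]
Let $R=\sO_Y[y_{aj}]$, where $0\le a\le n$ and $0\le j\le u$. It is
bigraded: $y_{aj}$ has {\it degree} $1$ and {\it weight} $j$. We write
$y_j=(y_{0j},\ldots,y_{nj})$ and
\begin{equation}
f_i\Big(\sum_jy_jt^j\Big)=\sum_{l=0}^{d_iu}f_{il}\,t^l .
\end{equation}
Thus $f_{il}$ has degree $d_i$ and weight $l$. A coherent bigraded
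$R$-module is {\it admissible} if all the $f_{il}$ act nilpotently on it.

Let $E$ be a coherent graded $\sO_Y[x_0,\ldots,x_n]$-module on which the
$f_i$ act nilpotently, and let $\tilde E$ be its sheaf. For each $j$ we
obtain an admissible module $E_{[j]}$, by letting $y_j$ act as $x$ and the
other $y_l$ as $0$, and by giving weight $jk$ to the part $E_k$ of degree
$k$.

Let
\[
\sG=\bigoplus_{k=0}^{q-1}s^k\cdot G(X')\otimes\Z[\zeta].
\]
It is a $\Z[\zeta][s^{\pm1}]$-module, with $s^q$ acting as $\sO(-1)$. For
$z\in G(X)$ put
\begin{equation}
\Phi_j(z)=\sum_{k=0}^{q-1}(\zeta^js)^k\,F_*(z\otimes\sO(k))\in\sG.
\end{equation}

\begin{prop}\label{trace}
There is a function $\tau$ from admissible modules to $\sG$, additive in
short exact sequences, with the following properties. Raising all degrees
by $1$ multiplies $\tau$ by $s$, raising all weights by $1$ multiplies it
by $\zeta$, and
\begin{equation}\label{value}
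\tau(E_{[j]})=\varepsilon\,\Phi_j(\tilde E),\qquad0\le j\le u.
\end{equation}
\end{prop}

The content is that $\tau$ has no denominators. To construct it, let
$A=\sO_Y[\lambda,x_{aj}]$, where $x_{aj}$ has the bidegree of $y_{aj}$,
and $\lambda$ has degree $0$ and weight $1$. Put
$x_a(t)=\sum_jx_{aj}t^j$. The group scheme $\alpha_q$ acts on $A$ by
\begin{equation}
x_a(t)\mapsto x_a(t+c),\qquad\lambda\mapsto\frac{\lambda}{1+c\lambda},
\qquad c^q=0.
\end{equation}
Note that $\lambda^{-1}\mapsto\lambda^{-1}+c$. We write the action as
$g\mapsto\sum_{l<q}\partial_l(g)c^l$. An {\it equivariant module} is a
coherent bigraded $A$-module $M$ with a compatible action. That is, $M$
has $\sO_Y$-linear operators $\partial_0=1,\partial_1,\ldots,\partial_{q-1}$,
where $\partial_l$ keeps the degree and raises the weight by $l$, such that
\[
\partial_k\partial_l=\tbinom{k+l}{k}\partial_{k+l},\qquad
\partial_l(g\mu)=\sum_k\partial_k(g)\,\partial_{l-k}(\mu).
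\]
Here $\partial_l=0$ for $l\ge q$. The operator $D=\partial_\omega$
fulfills $D^p=0$. Put
\[
H^0(M)=\ker D/\im D^{p-1},\qquad H^1(M)=\ker D^{p-1}/\im D.
\]
These are coherent modules over the $\sO_Y$-algebra generated by the
$q$-th powers of the variables. They are the cohomology of a $2$-periodic
complex, so a short exact sequence gives a long one.

\begin{lem}\label{acyclic}
For any equivariant module $M$, the groups $H^0(M)$ and $H^1(M)$ vanish in
all large weights.
\end{lem}

\begin{proof}
List the variables of positive weight as $z_1,z_2,\ldots$, starting with
$\lambda$ and ordering the $x_{aj}$, $j\ge1$, by increasing $\ord_pj$,
then by decreasing $j$. Put $J_i=(z_1,\ldots,z_i)$. One has
$\partial_lx_{aj}=\binom{j+l}{j}x_{a,j+l}$, which is read as $0$ if
$j+l>u$. The binomial coefficient vanishes modulo $p$ if
$\ord_p(j+l)>\ord_pj$. So each $x_{aj}$ is invariant modulo the preceding
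variables, and all the $J_i$ are stable.

We prove the lemma for $M$ killed by a power of $J_i$, by descending
induction on $i$. For the last $i$, such an $M$ has only finitely many
weights. For the induction step we may assume $J_iM=0$. Put $z=z_{i+1}$.

There is an element $\theta\in(A/J_i)[1/z]$ with
$\theta\mapsto\theta+c^\omega$ modulo $c^{\omega+1}$. Indeed, if
$z=\lambda$, take $\theta=\lambda^{-\omega}$. If $z=x_{aj}$, write
$j=kp^h$ with $k$ prime to $p$, so that $h<e$. Modulo $J_i$ and
$c^{p^h+1}$, the variable $g=x_{a,j-p^h}$ is sent to $g+kz\,c^{p^h}$, and
we take $\theta=(g/kz)^{\omega/p^h}$.

So $D\theta-\theta D=1$ on $M[1/z]$. As $D^p=0$, Taylor's formula gives
\[
M[1/z]=\bigoplus_{l=0}^{p-1}\theta^l\ker D,
\]
with $D$ acting as $d/d\theta$. Thus $H^*(M[1/z])=0$, and some power
$z^{qk}$ kills $H^*(M)$. On the other hand, $z^{qk}$ is invariant, and its
kernel and cokernel on $M$ are killed by a power of $J_{i+1}$. By
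induction, it induces isomorphisms on $H^*(M)$ in large weights. So
$H^*(M)$ vanishes there.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trace}]
Consider equivariant modules $M$ on which the
$f_i(x_{00},\ldots,x_{n0})$ act nilpotently. The part $M_w$ of weight $w$
is coherent over $S'=\sO_Y[x_{00}^q,\ldots,x_{n0}^q]$, with support in the
cone over $X'$, and $D$ is $S'$-linear. Such an $S'$-module $Q$, graded by
the degree, has a class
\[
[Q]=\sum_{k=0}^{q-1}s^k\Big[\Big(\bigoplus_lQ_{k+ql}\Big)^{\sim}\Big]\in\sG.
\]
By Lemma \ref{acyclic} we may define
\begin{equation}
\chi(M)=\sum_{w\in\Z}\zeta^w\big([H^0(M)_w]-[H^1(M)_{w+\omega}]\big)\in\sG.
\end{equation}
The terms with $w$ in a given class modulo $q$ give $\zeta^w$ times the
Euler characteristic of the complex
\[
\ldots\to M_w\xrightarrow{D}M_{w+\omega}\xrightarrow{D^{p-1}}M_{w+q}\to\ldots
\]
So $\chi$ is additive. If $M$ has finitely many weights, then
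$\chi(M)=\varepsilon\sum_w\zeta^w[M_w]$.

Put $M^\sharp=\lambda\sO_Y[\lambda]\otimes_{\sO_Y[\lambda]}M$, with the
diagonal action, and
\[
\chi^\circ(M)=\chi(M)-\zeta^{-1}\chi(M^\sharp).
\]
This is again additive. If $\lambda M=0$, then $M^\sharp$ is $M$ with the
weights raised by $1$. So $\chi^\circ$ vanishes on modules killed by a
power of $\lambda$.

We identify $A[\lambda^{-1}]$ with $R[\lambda^{\pm1}]$ by
\begin{equation}
x_a(t)=\sum_jy_{aj}\,(t+\lambda^{-1})^j .
\end{equation}
This respects the bigrading, the $y_{aj}$ are invariant, and
$f_i(x_{00},\ldots,x_{n0})=\sum_lf_{il}\lambda^{-l}$. If $K$ is
admissible, $\alpha_q$ acts on $K[\lambda^{\pm1}]$ through $\lambda$. Call
a {\it lattice} an equivariant submodule $M$, coherent over $A$, with
$M[\lambda^{-1}]=K[\lambda^{\pm1}]$. For example, one may take the
$A$-module generated by the part of $K$ of degree $\le k$, for large $k$.
We define
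\[
\tau(K)=\chi^\circ(M).
\]
Two lattices differ from their sum by modules killed by a power of
$\lambda$, so this does not depend on $M$. A lattice induces lattices on
submodules and quotients, so $\tau$ is additive. The behaviour under shifts
is clear.

It remains to show \eqref{value}. Put $\Pi_k=\lambda^{-k}\F_p[\lambda]$,
and define $\chi(\Pi_k)\in\Z[\zeta]$ as above, with dimensions in place of
classes. One has $D\lambda^{-i}=\binom i\omega\lambda^{\omega-i}$. So the
span of $1,\lambda^{-1},\ldots,\lambda^{1-q}$ is free over
$\F_p[D]/D^p$. The module $\Pi_{-1}$ is the direct sum of its multiples by
$\lambda^q,\lambda^{2q},\ldots$, hence $\chi(\Pi_{-1})=0$. For $k\ge0$ we
obtain
\begin{equation}\label{Pi}
\chi(\Pi_k)=\varepsilon\sum_{i=0}^k\zeta^{-i},\qquad
\chi(\Pi_k)-\zeta^{-1}\chi(\Pi_{k-1})=\varepsilon .
\end{equation}
On $E_{[j]}[\lambda^{\pm1}]$, the variable $x_{al}$ acts as
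$\binom jlx_a\lambda^{l-j}$. So $M=\bigoplus_kE_k\otimes_{\F_p}\Pi_{jk}$
is a lattice, and $M^\sharp=\lambda M$. Let $0\le k<q$. As $\lambda^q$ is
invariant, the part of $M$ of degree $\equiv k$ modulo $q$ is isomorphic to
\[
\Big(\bigoplus_lE_{k+ql}\Big)\otimes_{\F_p}\Pi_{jk}.
\]
Here $S'$ acts on the first factor, which is placed in weight $jk$, and
$D$ acts on the second one. The sheaf of the first factor is
$F_*(\tilde E(k))$. The same holds for $M^\sharp$ with $\Pi_{jk-1}$. Now
\eqref{value} follows from \eqref{Pi}.
\end{proof}

\section{The proof of Proposition \ref{sheaves}}\label{proofprop}

Let $u=[(q-1)/d_1]$, so that $d_iu<q$ for all $i$. Put
\begin{equation}
\alpha(v)=\prod_{l=1}^u(1-\zeta^{-l}v)^{n+1},\qquad
\beta(v)=\prod_{i=1}^r\prod_{l=1}^{d_iu}(1-\zeta^{-l}v^{d_i}).
\end{equation}
Neither vanishes at $v=1$. We first show
\begin{equation}\label{cyc}
F_*L(X)\subset\frac{\alpha(1)}{\beta(1)\,\varepsilon^r}\cdot
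\big(L(X')\otimes\Z[\zeta]\big).
\end{equation}
This is trivial if $u=0$, so assume $u\ge1$.

Let $\bar\sG=\bigoplus_{k<q}s^k\,\bar G(X')\otimes\Q(\zeta)$, and let $v$
act on it as $\zeta^us$. Then $v^q$ acts as $\sO(-1)$, and by the
projection formula $\Phi_u$ induces a $\Q(\zeta)[v]$-linear map
\[
\Phi_u:\bar G(X)\otimes\Q(\zeta)\to\bar\sG.
\]

Let $E$ be a coherent graded $\sO_Y[x]$-module killed by the $f_i$, and
put $z=[\tilde E]$. The module $R\otimes_{\sO_Y[y_u]}E_{[u]}$ is killed by
$f_{i,d_iu}=f_i(y_u)$. Let $K_\bullet$ be its Koszul complex with respect
to the remaining $f_{il}$, $0\le l<d_iu$. Its homology is admissible. Let
\[
g=\sum_k(-1)^k\tau(H_k(K_\bullet)).
\]
This is an element of $\sG$, and we compute its image in $\bar\sG$.

Fix $j$ with $0\le j\le u$, and tensor $K_\bullet$ with the Koszul complex
of all the variables $y_{al}$, $l\ne j$. This multiplies $g$ by
\[
\alpha_j=\prod_{0\le l\le u,\ l\ne j}(1-\zeta^ls)^{n+1}.
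\]
By the spectral sequence of the double complex, the result can also be
computed by taking first the homology with respect to these variables.

If $j=u$, this homology is $E_{[u]}$, on which all the $f_{il}$ act as
$0$. As $\alpha_u=\alpha(v)$, formula \eqref{value} gives
\begin{equation}\label{top}
\alpha(v)\,g=\varepsilon\,\beta(v)\,\Phi_u(z).
\end{equation}

If $j<u$, the homology modules are $N_k[y_j]$, where the $N_k$ are the
Koszul homology modules of $x_0,\ldots,x_n$ on $E$. The $N_k$ are coherent
over $\sO_Y$, and the $y_l$, $l\ne j$, act as $0$. So $f_{il}$ acts as
$f_i(y_j)$ for $l=d_ij$, and as $0$ for the other $l$. Note that
$d_ij<d_iu$. By \eqref{value}, $\alpha_jg$ is therefore a
$\Z[\zeta][s^{\pm1}]$-linear combination of elements $\Phi_j(f^!\xi)$.
These vanish in $\bar\sG$. Thus
\begin{equation}\label{others}
\alpha_j\,g=0\quad\text{in }\bar\sG,\qquad0\le j<u.
\end{equation}

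The element $\varepsilon\,\Phi_u(\alpha(v)^{-1}\beta(v)z)$ satisfies
\eqref{top} as well. It satisfies \eqref{others} since $(1-v)^{n+1}$
divides $\alpha_j$ for $j<u$. As $u<q$, the polynomials
$\alpha_0,\ldots,\alpha_u$ in $s$ have no common root. Hence
\begin{equation}
g=\varepsilon\,\Phi_u\big(\alpha(v)^{-1}\beta(v)\,z\big)
\quad\text{in }\bar\sG.
\end{equation}
We take the coefficient of $s^0$. Since $g$ comes from $\sG$, we obtain
\begin{equation}\label{integral}
\varepsilon\,F_*\big(\alpha(v)^{-1}\beta(v)\,z\big)\in L(X')\otimes\Z[\zeta].
\end{equation}
By linearity this holds for all $z\in L(X)\otimes\Z[\zeta]$.

For $0<l<q$, the number $1-\zeta^l$ divides $\varepsilon$. So
$\alpha(v)/\alpha(1)$ and $\beta(v)/\beta(1)$ are polynomials in
$(1-v)/\varepsilon$ over $\Z[\zeta]$ with constant term $1$. By
\eqref{nilp}, the operator $\alpha(v)\beta(v)^{-1}$ maps $L(X)$ into
$\alpha(1)\beta(1)^{-1}\varepsilon^{1-r}\,L(X)\otimes\Z[\zeta]$. Together
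with \eqref{integral}, this shows \eqref{cyc}.

The factor in \eqref{cyc} is a unit times a power of $1-\zeta$. Let $\eta$
be its valuation, with $\ord_pp=1$. The $(1-\zeta)^k$, $0\le k<q-\omega$,
form a $\Z$-basis of $\Z[\zeta]$, and $(1-\zeta)^{q-\omega}$ is $p$ times
a unit. Taking the coefficient of $1$ in this basis, we find
\begin{equation}\label{round}
F_*L(X)\subset p^{\lceil\eta\rceil}L(X').
\end{equation}

It remains to estimate $\eta$. One has
\[
\eta=(n+1)V(u)-\sum_iV(d_iu)-\frac r{p-1},
\]
where for $0\le j<q$
\[
V(j)=\sum_{l=1}^j\ord_p(1-\zeta^l)
=\frac1{q-\omega}\Big(j+\sum_{h=1}^{e-1}(p^h-p^{h-1})\Big[\frac j{p^h}\Big]\Big).
\]
Dropping the brackets shows
\[
0\le\frac jq\Big(e+\frac1{p-1}\Big)-V(j)\le\frac1{p-1}.
\]
Using $u\ge q/d_1-1$, $e/q\le1/(p-1)$ and $\nu+r\le n+1$, we obtain
\[
\eta\ge\frac{\nu ue}q-\frac{n+1+r}{p-1}\ge\rho e-\frac{2(n+1)}{p-1}.
\]
This is the first assertion.

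For the second one we may assume $e=1$, as $F$ is a composite of $e$ maps
of this kind. Then $\eta=(\nu u-r)/(p-1)$ and $u\ge n+1$. From
$\nu\ge(\kappa-1)d_1+1$ and $p-1\le d_1u+d_1-1$ we get
\[
\nu u-r-(\kappa-1)(p-1)\ge u-r-(\kappa-1)(d_1-1)\ge u-r-(\nu-1)>0.
\]
So $\lceil\eta\rceil\ge\kappa$. This completes the proof of Proposition
\ref{sheaves}, and of Theorem \ref{main}.\qed

\begin{rmk}
The condition $d_1u<q$ is what makes $\beta(1)\ne0$, and it accounts for
the denominator $d_1$ in the exponent of Ax and Katz. The passage from
$\rho$ to $\kappa$ takes place in \eqref{round}. For large $p$ we can
round up after each single Frobenius. For $p\le d_1$ a single Frobenius
gives $u=0$, and the argument only applies to its powers.
\end{rmk}

Finally, the diagonal plays no special role. The same divisibility holds
for every cycle in every family.

\begin{thm}\label{general}
Let $Y$ be a smooth quasi-projective variety over a field of
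characteristic $p$, and let $F:X\to X'$ be as in Proposition
\ref{sheaves}. Let $z$ be a cycle on $X$ with integer coefficients, of
codimension $c$ in $\P^n_Y$. If $p>\max\{(n+1)d_1,c+1\}$, there is a cycle
$z'$ on $X'$ with integer coefficients such that
\[
F_*z-q^\kappa z'\in f^{(q)!}\,CH(\P^n_Y)_\Q\subset CH(X')_\Q,
\]
where $f^{(q)!}$ is the refined Gysin map.
\end{thm}

\begin{proof}
We may assume that $z$ is a subvariety $W$. We apply Proposition
\ref{sheaves} to $\sO_W$, and argue as after \eqref{Kid} in codimension
$c$. The map $\Td$ commutes with $F_*$, and
\[
\Td(f^{(q)!}\xi)=\operatorname{td}\Big(\bigoplus_i\sO(d_i)\Big)^{-1}
\cap f^{(q)!}\Td(\xi).
\]
Indeed, it suffices to check this for one equation, of degree $d$, and for
$\xi$ the class of a subvariety. If the equation vanishes on it, both
sides are $(1-\exp(-d\,c_1(\sO(1))))\cap\Td(\xi)$. Otherwise it is the
Riemann-Roch theorem for a Cartier divisor (\cite{Fu}, Theorem 18.2). We
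obtain the assertion for $C_cz$, where $C_c$ has prime factors $\le c+1$.
As $C_c$ is prime to $q$, it holds for $z$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ax} Ax, J.: Zeroes of polynomials over finite fields, Amer. J.
Math. {\bf 86} (1964), 255-261.
\bibitem{BL} Bai, S.; Lee, J. H.: Quantum Adams operations in quasimap
K-theory, arXiv:2510.09335.
\bibitem{BER} Blickle, M.; Esnault, H.; R\"ulling, K.: Characteristic $0$
and $p$ analogies, and some motivic cohomology, arXiv:math/0512190.
\bibitem{BE} Bloch, S.; Esnault, H.: Congruences for the number of
rational points, Hodge type and motivic conjectures for Fano varieties,
arXiv:math/0212256.
\bibitem{BEL} Bloch, S.; Esnault, H.; Levine, M.: Decomposition of the
diagonal and eigenvalues of Frobenius for Fano hypersurfaces, Amer. J.
Math. {\bf 127} (2005), 193-207.
\bibitem{DeSGA} Deligne, P.: Cohomologie des intersections compl\`etes,
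SGA 7 XI, Lect. Notes Math. {\bf 340}, Springer 1973, 39-61.
\bibitem{DD} Deligne, P.; Dimca, A.: Filtrations de Hodge et par l'ordre
du p\^ole pour les hypersurfaces singuli\`eres, Ann. Sci. \'Ec. Norm.
Sup\'er. (4) {\bf 23} (1990), 645-656.
\bibitem{E} Esnault, H.: Hodge type of subvarieties of $\P^n$ of small
degrees, Math. Ann. {\bf 288} (1990), 549-551.
\bibitem{EK} Esnault, H.; Katz, N.: Cohomological divisibility and point
count divisibility, Compositio Math. {\bf 141} (2005), 93-100.
\bibitem{ELV} Esnault, H.; Levine, M.; Viehweg, E.: Chow groups of
projective varieties of very small degree, Duke Math. J. {\bf 87} (1997),
29-58.
\bibitem{ENS} Esnault, H.; Nori, M.; Srinivas, V.: Hodge type of
projective varieties of low degree, Math. Ann. {\bf 293} (1992), 1-6.
\bibitem{EW} Esnault, H.; Wan, D.: Hodge type of the exotic cohomology of
complete intersections, C. R. Math. Acad. Sci. Paris {\bf 336} (2003),
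153-157.
\bibitem{Fa} Fakhruddin, N.: Chow groups and higher congruences for the
number of rational points on proper varieties over finite fields,
arXiv:math/0501181.
\bibitem{Fu} Fulton, W.: Intersection theory, second edition, Springer
1998.
\bibitem{Gi} Givental, A.: Equivariant Gromov-Witten invariants, Internat.
Math. Res. Notices (1996), no. 13, 613-663.
\bibitem{Ka} Katz, N.: On a theorem of Ax, Amer. J. Math. {\bf 93} (1971),
485-499.
\bibitem{Kh} Khovanov, M.: Hopfological algebra and categorification at a
root of unity: the first steps, arXiv:math/0509083.
\bibitem{KS} Koroteev, P.; Smirnov, A.: On the quantum K-theory of quiver
varieties at roots of unity, arXiv:2412.19383.
\bibitem{O} Otwinowska, A.: Remarques sur les groupes de Chow des
hypersurfaces de petit degr\'e, C. R. Acad. Sci. Paris {\bf 329} (1999),
51-56.
\bibitem{Ro} Roitman, A.: Rational equivalence of zero-dimensional cycles,
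Mat. Zametki {\bf 28} (1980), 85-90.
\bibitem{WZ} Wan, D.; Zhang, D.: Hodge and Frobenius colevels of algebraic
varieties, arXiv:2309.16290.
\end{thebibliography}

\end{document}
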